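\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\frakM}{\mathfrak M}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\bM}{\mathbb M}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\syn}{\mathrm{Syn}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
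\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Congruences of first syntomic cohomology groups\\ via Breuil--Kisin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a reflexive $F$-gauge over the ring of integers of a $p$-adic field. Min showed that its first syntomic cohomology group embeds in the integral Bloch--Kato Selmer group with cokernel of bounded exponent, and that this group modulo $p^n$ is determined by $M/p^{2n}$ once $n$ is large. The bounds depend only on the ramification degree and the Hodge--Tate weights.

We give short proofs of both theorems by semilinear algebra over $W(k)[[u]]$ and $A_{\inf}$. In place of a complex computing syntomic cohomology, we use a rank count and the dimension formula of Bloch and Kato. For fixed weights, the resulting bounds are logarithmic in the ramification degree.
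\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $K/\bQ_p$ of ramification degree $e$. For a lattice $T$ in a crystalline representation of $G_K$, the integral Bloch--Kato Selmer group is
\[
H^1_f(K,T)=\Ker\bigl(H^1(K,T)\to H^1(K,T\otimes_{\bZ_p}B_{\mathrm{cris}})\bigr).
\]
Its elements are the crystalline extensions of $\bZ_p$ by $T$. Write $H^1_f(K,T/p^n)$ for its image in $H^1(K,T/p^n)$. A question going back to Greenberg asks how this subgroup behaves under congruences. Outside a range of small ramification and weights, it is not determined by the Galois module $T/p^n$; see \cite{IM}.

Min \cite{Min} obtained an answer for all ramification degrees and weights by imposing the congruence on prismatic $F$-gauges. The purpose of this paper is to simplify the proofs of his two main theorems on syntomic cohomology.

\subsection{Local results}

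By \cite{BS23} and \cite{Bha}, the lattice $T$ corresponds to a prismatic $F$-crystal $\bM$ and to a reflexive $F$-gauge $M$ on $\calO_K$. Let $r_1\le\dots\le r_d$ be its Hodge--Tate weights, normalized so that $\bZ_p(1)$ has weight $-1$. Put
\[
h=\max\{0,r_d\},\qquad l=\max\{0,-r_1\},\qquad \sigma(j)=\sum_{i=1}^{j}\bigl(2+v_p(ei)\bigr).
\]

\begin{mainthm}[{cf.\ \cite[Theorem 1]{Min}}]\label{thm1}
The natural homomorphisms
\[
H^1(\calO_K^\syn,M)\xrightarrow{\ \alpha\ }\Ext^1(\calO_\Prism,\bM)\xrightarrow{\ \beta\ }H^1_f(K,T)
\]
are injective. There are integers $s_1=s_1(e,r_1,r_d)$ and $s_2=s_2(e,r_d)$ with
\[
p^{s_1}\Coker(\beta)=0,\qquad p^{s_2}\Coker(\alpha)=0.
\]
If $r_d\le0$, both maps are bijective. If $r_1\ge0$, then $\alpha$ is bijective.
\end{mainthm}

Here $s_2=\sigma(h)$, and $s_1$ is given in Lemma \ref{ideal}. For the second theorem, set $m=\lceil\log_p(2el+1)\rceil$ and
\begin{equation}\label{a}
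a=a(e,r_1)=\begin{cases}0&\text{if }l\le1,\\ l(m+3)+\sigma(l-1)&\text{if }l\ge2.\end{cases}
\end{equation}

\begin{mainthm}[{cf.\ \cite[Theorem 2]{Min}}]\label{thm2}
Let $M,M'$ be reflexive $F$-gauges on $\calO_K$ with all Hodge--Tate weights at least $r_1$, and let $a=a(e,r_1)$. For every $n\ge1$, an isomorphism $\gamma:M/p^{n+a}\cong M'/p^{n+a}$ induces an isomorphism
\[
f_\gamma:H^1(\calO_K^\syn,M)/p^n\xrightarrow{\ \sim\ }H^1(\calO_K^\syn,M')/p^n,
\]
functorially in $\gamma$. In particular, so does an isomorphism $M/p^{2n}\cong M'/p^{2n}$ when $n\ge a$.
\end{mainthm}

As in \cite{Min}, the two theorems combine to compare finite Selmer groups.

\begin{cor}\label{cor}
In Theorem \ref{thm2}, let $T,T'$ be the \'etale realizations, with weights in $[r_1,r_d]$, and put $s=s_1+s_2$. The isomorphism $\gamma_*:H^1(K,T/p^n)\to H^1(K,T'/p^n)$ satisfies
\[
p^s\gamma_*H^1_f(K,T/p^n)\subseteq H^1_f(K,T'/p^n),\qquad
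p^s\gamma_*^{-1}H^1_f(K,T'/p^n)\subseteq H^1_f(K,T/p^n).
\]
\end{cor}

This is the only input at the places above $p$ in the global comparison \cite[Theorem 4]{Min}. We do not revisit that deduction, the examples, or the criterion for congruence in \cite[Theorem 3]{Min}.

\begin{rmk}
\begin{enumerate}
\item[(a)] The case $r_d\le0$ of Theorem \ref{thm1} is due to \v Coupek, Gazaki and Marmora \cite{CGM}. The comparison after inverting $p$ is due to Bhatt and Lurie \cite{Bha} over $\bZ_p$, and to Pentland \cite{Pen} in general. For $r_1\ge0$ and $p$ odd, Du and Zhao \cite{DZ} compute the syntomic cohomology integrally. We use none of these results.
\item[(b)] Our constants differ from those of \cite{Min}. For fixed $p$ and weights they are $O(\log e)$, whereas the values of $s_1$ (for $h\ge1$) and $a$ (for $l\ge2$) given there grow at least linearly in $e$. Our $s_2$ is also independent of the rank. When $p$ is large compared with $e$ and the weights, the constants of \cite{Min} can be the smaller ones.
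\end{enumerate}
\end{rmk}

\subsection{The method}

Like Min, we measure the failure of a crystalline class to be syntomic by ideals of $W(k)[[u]]$. In \cite{Min}, the map $\beta$ is then treated with a theorem of Gabber and Li \cite{GabLi} and Gao's classification \cite{Gao}. The map $\alpha$ is treated with the integral Sen theory of \cite{GaoLiu}, together with a study of torsion in the conjugate filtration. Here we prove the required bound on ideals directly (Lemma \ref{ideal}), and we handle $\alpha$ by applying $\tau-1$ for a single $\tau\in G_K$.

Theorem \ref{thm2} is deduced in \cite{Min} from a bound on $H^2(\calO_K^\syn,M)$. That bound is extracted from Pentland's complex \cite{Pen}, which rests on filtered prismatic cohomology relative to $\delta$-rings and the computations of \cite{AKN}. Only the torsion of $H^2$ matters, however, and it measures the failure of extensions by $M/p^n$ to lift. So one can stay in degree one. Forgetting the Galois action sends an extension to an element of the cokernel $X$ of $1-\varphi$ on the Breuil--Kisin module. We exhibit a submodule $Y$ of $X$ on which the Galois action forces extensions to be trivial up to $p^a$. A rank count shows that $Y$ and the integral classes together have finite index in $X$, and the bound follows.

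The idea of describing an extension by its Breuil--Kisin module, proving that the Galois action is unique, and counting against $H^1_f$ comes from the work of Gee, Liu and Savitt on Serre weights \cite{GLS}. Other borrowed ideas are credited where they occur.

\section{Breuil--Kisin modules with Galois action}\label{prelim}

Let $k$ be the residue field of $K$, let $\pi$ be a uniformizer with Eisenstein polynomial $E$, and let $\frakS=W(k)[[u]]$ with $\varphi(u)=u^p$. Thus
\begin{equation}\label{Eis}
\varphi^j(E)\in u^{ep^j}+p\,\frakS^\times\qquad(j\ge0).
\end{equation}
Let $C$ be the completed algebraic closure of $K$ and $A=A_{\inf}$. The embedding $\frakS\to A$, $u\mapsto[\pi^\flat]$, is faithfully flat, and $E$ generates the kernel of $\theta:A\to\calO_C$. A subscript $A$ denotes base change from $\frakS$ to $A$.

Choose $\tau\in G_K$ that moves the chosen $p$-th root of $\pi$. Then $\epsilon=\tau(\pi^\flat)/\pi^\flat$ generates $\bZ_p(1)$. Put $\mu=[\epsilon]-1$, so that $\mu A=E\varphi^{-1}(\mu)A$.

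We use the following four standard facts.

\medskip\noindent\textbf{(F1) Classification.}
The functors $M\mapsto\bM\mapsto T$ are equivalences between reflexive $F$-gauges, prismatic $F$-crystals in vector bundles, and crystalline lattices \cite[Theorem 5.6]{BS23}, \cite[Theorem 6.6.13]{Bha}. They are exact in this direction. The Breuil--Kisin module $\frakM=\bM(\frakS)$ is finite free, with an isomorphism $\Phi:\varphi^*\frakM[1/E]\to\frakM[1/E]$ whose elementary divisors at $(E)$ are $E^{r_1},\dots,E^{r_d}$. Hence
\begin{equation}\label{height}
E^h\frakM\subseteq\Phi(\varphi^*\frakM)\subseteq E^{-l}\frakM.
\end{equation}
We have $\frakM\otimes W(C^\flat)=T\otimes W(C^\flat)$ compatibly with $\varphi$ and $G_K$. A map of finite free Breuil--Kisin modules is an isomorphism if it becomes one over $W(C^\flat)$. See \cite[\S1.2, Proposition 2.1.12]{Kis} and \cite[\S7]{BS23}.

\medskip\noindent\textbf{(F2) Nygaard filtrations.}
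For $B\in\{\frakS,A\}$, the Rees stack of the $E$-adic filtration of $B$ maps to $\calO_K^\calN$, naturally in the prism $B$. It is a flat cover for $B=\frakS$, and it is $\calO_C^\calN$ for $B=A$. By pullback, a coherent $F$-gauge $\calE$ gives $\frakS$-modules $N^i(\calE)$ for $i\in\bZ$, linear maps $\can:N^i(\calE)\to L(\calE):=\varphi^*\calE(\frakS)$, and a semilinear map $\varphi:N^0(\calE)\to L(\calE)$. A sequence of coherent $F$-gauges is exact if and only if it is exact on every $N^i$. After base change to $A$ these data carry an action of $G_K$, and
\[
H^0(\calO_C^\syn,\calE)=\Ker\bigl(\can-\varphi:N^0(\calE)_A\to L(\calE)_A\bigr).
\]
The gauge $\calE$ is reflexive if and only if $\calE(\frakS)$ is free and $\can$ identifies each $N^i(\calE)$ with
\[
\{x\in L(\calE):\Phi(x)\in E^i\calE(\frakS)\}.
\]
In that case $\varphi(x)=1\otimes\Phi(x)$. See \cite[Remark 5.5.19, Proposition 6.6.3, Definition 6.6.11]{Bha}, or the summary in \cite[\S3]{Pham}.

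\medskip\noindent\textbf{(F3) Descent.}
Syntomic cohomology satisfies descent along $\calO_K\to\calO_C$. Let $R$ be a term of the completed \v Cech nerve, with initial prism $\Prism_R$. Both $(p,E)$ and $(E,p)$ are regular sequences in $\Prism_R$ \cite[Proposition 7.10]{BS22}. For reflexive $M$, the complex $R\Gamma(R^\syn,M)$ is
\[
\Fil^0\xrightarrow{1-\varphi}\bM(\Prism_R),\qquad \Fil^0=\{x\in\bM(\Prism_R):\varphi(x)\in\bM(\Prism_R)\},
\]
by \cite[Example 6.1.7, Lemma 6.6.10, Theorem 6.6.13]{Bha}. For $R=\calO_C\widehat\otimes_{\calO_K}\calO_C$, \'etale realization \cite[\S3]{BS23} identifies $(\bM(\Prism_R)[1/E]/p^n)^{\varphi=1}$ with the continuous functions $G_K\to T/p^n$. Evaluation at $g$ is pullback along $R\to\calO_C$, $x\otimes y\mapsto xg(y)$.

\medskip\noindent\textbf{(F4) The dimension formula.}
Write $\rk$ for the rank over $\bZ_p$. By \cite[Corollary 3.8.4]{BK},
\[
\rk H^1_f(K,T)=\rk T^{G_K}+[K:\bQ_p]\cdot\#\{i:r_i<0\}.
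\]

\medskip
We need two properties of the Galois action. For lattices, the first is the crystalline condition of \cite{GLS}; see also \cite[\S2.1]{Bar}. We include a proof because we need it with torsion coefficients.

\begin{lem}\label{crys}
For a coherent $F$-gauge $\calE$ and $g\in G_K$, we have $(g-1)L(\calE)\subseteq u\mu L(\calE)_A$.
\end{lem}

\begin{proof}
Let $f=u\varphi^{-1}(\mu)$. It is nonzero in the domains $A/p$ and $A/E$, so $A/f$ has no $p$-torsion and no $E$-torsion. Moreover $\varphi(f)\in fA$, and $p^2$ kills $A/(f,E)=\calO_C/\pi(\zeta_p-1)$. Hence $(A/f,(E))$ is a bounded prism.

Since $g(u)-u\in u\mu A$, we have $(g-1)\frakS\subseteq u\mu A\subseteq fA$. So the inclusion $\frakS\to A$ and its composite with $g$ induce the same map of prisms $\frakS\to A/f$. Evaluating the crystal underlying $\calE$ gives $(g-1)\calE(\frakS)\subseteq f\calE(A)$. For $s\in\frakS$ and $x\in\calE(\frakS)$, both terms of
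\[
(g-1)(s\otimes x)=(gs-s)\otimes gx+s\otimes(g-1)x
\]
therefore lie in $u\mu L(\calE)_A$, as $\varphi(f)=u^p\mu$.
\end{proof}

The second property takes the place of the Sen operator.

\begin{lem}\label{unit}
Let $b=\tau(E)/E\in A^\times$. For $i\ge1$, the integer $p^2ei$ lies in the ideal $(E,b^i-1)$ of $A$.
\end{lem}

\begin{proof}
From $\tau(u)=u+u\mu$ we get $\theta(b)-1=\pi E'(\pi)\,\theta(\mu/E)$, and $\theta(\mu/E)$ has valuation $1/(p-1)$. The nonzero monomials of $\pi E'(\pi)$ have distinct valuations, and one of them is $e\pi^e$. Thus
\[
\tfrac1{p-1}<v_p(\theta(b)-1)\le v_p(e)+2.
\]
The first inequality gives $v_p(\theta(b)^i-1)=v_p(i)+v_p(\theta(b)-1)$, and the second gives the lemma.
\end{proof}

\section{Comparison of extension groups}

We prove Theorem \ref{thm1}, starting with a statement about ideals. For cofinite ideals, and with a different constant, it is due to Gabber and Li \cite[\S2]{GabLi}. The use of a Gauss valuation below follows them. The last step, which plays two coprime products against each other, replaces their induction with Newton polygons.

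\begin{lem}\label{ideal}
Let $J\not\subseteq p\frakS$ be an ideal of $\frakS$ with $E^hJ\subseteq\varphi(J)\frakS$ and $E^l\varphi(J)\subseteq J$. Put $c=\lfloor eh/(p-1)\rfloor$, and let $\nu$ be the least positive integer with $p^\nu\ge c(h\nu+2)$. Then $p^{s_1}\in J$, where
\[
s_1=0\ \text{ if }c=0,\qquad s_1=hl\nu^2+h\nu+1\ \text{ if }c>0.
\]
\end{lem}

\begin{proof}
If the image of $J$ in $k[[u]]$ is $(u^j)$, then $eh+j\ge pj$, so $j\le c$. Hence $J$ contains some $f\equiv u^c\pmod p$. This settles the case $c=0$. Assume $c>0$ and put
\[
\rho=h\nu+1,\qquad \Lambda=E\varphi(E)\cdots\varphi^{\nu-1}(E),\qquad J'=\varphi^\nu(J)\frakS.
\]
Iterating the hypotheses gives $\Lambda^hJ\subseteq J'$ and $\Lambda^lJ'\subseteq J$.

We first show that $p^\rho\in J+J'$. For the valuation $v(\sum a_iu^i)=\min_i(c\,v_p(a_i)+i)$, the elements $f$ and $\varphi^i(E)$ have valuation at most $c$. So $\Lambda^hf\in J'$ has valuation at most $c\rho$. Since $p^\nu\ge c(\rho+1)$, it follows that $J'\not\subseteq(p^{\rho+1},u^{p^\nu})$, whence $J\not\subseteq(p^{\rho+1},u)$. Therefore $p^\rho\in J+u\frakS$, and so $p^\rho\in J'+u^{p^\nu}\frakS$. Also $u^c\in J+p\frakS$ gives $u^{p^\nu}\in J+p^{\rho+1}\frakS$. Thus $J+J'$ contains a unit multiple of $p^\rho$.

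Consequently $p^\rho\Lambda^h\in J'$ and $p^\rho\Lambda^l\in J$. Applying $\varphi^\nu$ to the latter, we obtain
\[
p^\rho\cdot\bigl(\Lambda^h,\ \varphi^\nu(\Lambda)^l\bigr)\subseteq J'.
\]
For $i<j$, the image of $\varphi^{j-i}(E)$ in $\frakS/E$ is a unit multiple of $p$ by \eqref{Eis}, so $p\in(\varphi^i(E),\varphi^j(E))$. This applies to each of the $h\nu$ factors of $\Lambda^h$ paired with each of the $l\nu$ factors of $\varphi^\nu(\Lambda)^l$. Since $(x,z)(y,z)\subseteq(xy,z)$, we get $p^{\rho+hl\nu^2}\in J'$. As $\varphi^\nu$ is faithfully flat, this power of $p$ lies in $J$.
\end{proof}

Let $x\in H^1_f(K,T)$ be the class of $0\to T\to\tilde T\xrightarrow{\pr}\bZ_p\to0$. The weights of $\tilde T$ lie in $[-l,h]$. Write $\tilde\frakM$, $\tilde L$, $\tilde N^i$ for the modules attached to its reflexive $F$-gauge. The unit gauge $\calO$ has $N^i(\calO)=E^{\max\{i,0\}}\frakS$, so we can define ideals $J$ and $J_i$ of $\frakS$ by
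\[
J=\pr(\tilde\frakM),\qquad E^iJ_i=\pr(\tilde N^i)\quad(i\ge0).
\]

\begin{lem}\label{criterion}
If $p^s\in J$, then $p^sx\in\Ima(\beta)$. If $p^s\in J_0$, then $p^sx\in\Ima(\beta\alpha)$.
\end{lem}

\begin{proof}
The functor $T\mapsto\frakM$ preserves kernels. Indeed, the kernel of a map of finite free Breuil--Kisin modules is again one, because $\frakS$ is regular local of dimension two and $\varphi$ is flat. By (F1), it can be identified after the flat base change to $W(C^\flat)$. The formula in (F2) then shows that each $T\mapsto N^i$ preserves kernels.

The class $p^sx$ is represented by $T'=\{(t,y)\in\tilde T\oplus\bZ_p:\pr(t)=p^sy\}$ with its second projection. Hence the associated sequences
\[
0\to\frakM\to\frakM'\to\frakS,\qquad 0\to N^i(M)\to N^i(M')\to N^i(\calO)
\]
are exact, and their middle terms are given by the same equation $\pr(t)=p^sy$. If $p^s\in J$, then $\frakM'\to\frakS$ is onto. As $\frakS$ covers the prismatic site, we get an extension of $F$-crystals. If $p^s\in J_0$, some $\eta\in N^0(M')$ lifts $1$. Then $E^{\max\{i,0\}}\eta\in N^i(M')$ lifts a generator of $N^i(\calO)$ for every $i$, and we get an extension of $F$-gauges by (F2).
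\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The group $H^1(\calO_K^\syn,M)$ classifies extensions of $\calO$ by $M$. These are reflexive by (F2) and the five lemma. The maps $\alpha$ and $\beta$ are induced by the functors of (F1). They are injective because a splitting lifts along a fully faithful functor.

Let $x\in H^1_f(K,T)$. The ideal $J$ generates the unit ideal of $W(C^\flat)$, so $J\not\subseteq p\frakS$. Applying $\pr$ to \eqref{height} for $\tilde\frakM$ gives the other hypotheses of Lemma \ref{ideal}. So $p^{s_1}\in J$, and $p^{s_1}$ kills $\Coker(\beta)$ by Lemma \ref{criterion}.

Now let $x\in\Ima(\beta)$, so that $J=\frakS$. By \eqref{height} we have $\Phi(\tilde N^h)=E^h\tilde\frakM$, hence $J_h=\frakS$. Suppose that $p^s\in J_i$ with $i\ge1$, and choose $y\in\tilde N^i$ with $\pr(y)=p^sE^i$. Since $y\in\tilde N^{i-1}$, we have $p^sE\in J_{i-1}$. By Lemma \ref{crys},
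\[
(\tau-1)y\in\tilde N^i_A\cap E\tilde L_A=E\tilde N^{i-1}_A.
\]
Applying $\pr$ and dividing by $E^i$ gives $p^s(b^i-1)\in J_{i-1}A$. Lemma \ref{unit} and faithful flatness now give $p^s\cdot p^2ei\in J_{i-1}$. By descending induction $p^{\sigma(h)}\in J_0$, so $p^{\sigma(h)}$ kills $\Coker(\alpha)$.

If $r_d\le0$, then $h=0$ and $s_1=s_2=0$. If $r_1\ge0$, then $\tilde N^0=\tilde L$, so $J_0=\varphi(J)\frakS=\frakS$ for every $x\in\Ima(\beta)$.
\end{proof}

\section{Mod $p^n$ reductions}

We turn to Theorem \ref{thm2}. In this section $l\ge1$ is any integer such that the weights of $M$ are at least $-l$. Requiring $l\ge1$ loses nothing, since \eqref{a} gives $a=0$ for both $l=0$ and $l=1$. We abbreviate $H^i(\calO_K^\syn,-)$ to $H^i(-)$, and put
\[
L=L(M),\qquad N=N^0(M),\qquad \kappa=2el+1,\qquad Q=u^\kappa L/u^\kappa N.
\]
By \eqref{height} we have $E^lL\subseteq N\subseteq L$, and $\varphi:N\to L$ extends to $\varphi:L\to\varphi(E)^{-l}L$. Hence
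\begin{equation}\label{poles}
\varphi^j(L)\subseteq\bigl(\varphi(E)\cdots\varphi^j(E)\bigr)^{-l}L.
\end{equation}
The module $Q\cong L/N$ embeds in $E^{-l}\frakM/\frakM$. So it is finite free over $\bZ_p$ and has no $u$-torsion, and $N$ is free over $\frakS$. By flatness, $Q_A$ has no $p$-torsion or $u$-torsion either, and it is $p$-complete. In particular, we may regard $N_A/p^n$ as a submodule of $L_A/p^n$.

\subsection{Lemmas on Frobenius and Galois action}

The first lemma is an integral analogue of the fundamental exact sequence behind the Bloch--Kato exponential. The contraction modulo $p$ in its proof is a familiar device in syntomic cohomology; compare \cite{AKN,Pen}.

\begin{lem}\label{exact}
The series $\Psi=\sum_{j\ge0}\varphi^j$ defines exact sequences
\[
0\to u^\kappa N\xrightarrow{1-\varphi}u^\kappa L\xrightarrow{\Psi}Q\to0,\qquad
0\to u^\kappa N_A\xrightarrow{1-\varphi}u^\kappa L_A\xrightarrow{\Psi}Q_A\to0.
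\]
They remain exact modulo $p^n$, and the second is $G_K$-equivariant.
\end{lem}

\begin{proof}
We treat the first sequence; the same argument applies over $A$. The ring $(\frakS/E^l)[E/p]$ is contained in $p^{1-l}(\frakS/E^l)$. In it, by \eqref{Eis}, $u^e$ is divisible by $p$ and $\varphi^i(E)$ is a unit multiple of $p$ for $i\ge1$. So for $j\ge1$,
\[
c_j:=\frac{u^{\kappa(p^j-1)}}{(\varphi(E)\cdots\varphi^j(E))^l}\in p^{2lj-lj+1-l}(\frakS/E^l)\subseteq p^j(\frakS/E^l).
\]
By \eqref{poles}, $\varphi^j(u^\kappa L)\subseteq c_ju^\kappa L$, so its image in $Q[1/p]$ is defined and lies in $p^jQ$. Thus $\Psi$ converges, and modulo $p$ it is the projection to $Q/p$. By telescoping it kills $(1-\varphi)u^\kappa N$. Over $A$, each term of the series is $G_K$-equivariant.

All three modules are $p$-complete and $p$-torsion free, so it remains to check exactness modulo $p$. There $u^{el}(L/p)\subseteq N/p$, so for $j\ge\kappa$,
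\[
\varphi\bigl(u^j(N/p)\bigr)\subseteq u^{pj-el}(N/p)\subseteq u^{j+1}(N/p).
\]
Hence $1-\varphi$ is an automorphism of $u^\kappa(N/p)$, which is the kernel of the projection to $Q/p$.
\end{proof}

The next lemma moves elements into the range where $\Psi$ is defined. Put $a'=l(m+3)$, where $m=\lceil\log_p\kappa\rceil$ as in \eqref{a}.

\begin{lem}\label{divide}
Let $z\in N_A$ satisfy $z\in uL_A+p^nL_A$ and $(1-\varphi)z\in u^\kappa L_A+p^nL_A$. Then $p^{a'}z\in u^\kappa N_A+p^nN_A$.
\end{lem}

\begin{proof}
Consider the $p$-torsion free modules $\bar N=N_A/u^\kappa\subseteq\bar L=L_A/u^\kappa$. The ring $(\frakS/u^\kappa)[u^e/p]$ is contained in $p^{-2l}(\frakS/u^\kappa)$. In it, $\varphi^i(E)$ is a unit multiple of $p$ for all $i\ge0$. So $\varphi$ acts on $\bar L[1/p]$, and for $0\le j\le m$ we get from \eqref{poles} that
\[
\varphi^j(\bar L)\subseteq\bigl(E\varphi(E)\cdots\varphi^j(E)\bigr)^{-l}\bar N\subseteq p^{-a'}\bar N.
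\]
Also $\varphi^m(u\bar L)=0$, since $p^m\ge\kappa$. Therefore, in $\bar L[1/p]$,
\[
z=\varphi^m(z)+\sum_{j<m}\varphi^j\bigl((1-\varphi)z\bigr)\in p^{n-a'}\bar N.\qedhere
\]
\end{proof}

Filter $Q$ by $Q^i=Q\cap E^iQ[1/p]$. The quotients $Q/Q^i$ are $p$-torsion free, and $Q^l=0$. By (F1), $Q[1/p]=(L/N)[1/p]$ is isomorphic to $\bigoplus_{r_i<0}\frakS[1/p]/E^{-r_i}$. Hence
\begin{equation}\label{rankQ}
\rk Q-\rk Q^1=[K:\bQ_p]\cdot\#\{i:r_i<0\}.
\end{equation}

\begin{lem}\label{invariants}
If $y\in Q^1$ and $(\tau-1)y\in p^nQ_A$, then $p^{\sigma(l-1)}y\in p^nQ^1$.
\end{lem}

\begin{proof}
Let $y\in Q^i$ with $i\ge1$ and $(\tau-1)y\in p^nQ_A$. By flatness $Q^i_A=Q_A\cap E^iQ_A[1/p]$, so in fact $(\tau-1)y\in p^nQ^i_A$. Write $y=E^iy'$ with $y'\in Q[1/p]$. Lemma \ref{crys} gives $(\tau-1)y'\in EQ_A[1/p]$, whence
\[
(\tau-1)y\equiv(b^i-1)y\pmod{Q^{i+1}_A}.
\]
So $(b^i-1)y$ and $Ey$ both lie in $Q^{i+1}_A+p^nQ^i_A$. By Lemma \ref{unit} and faithful flatness, $p^2ei\cdot y$ is congruent modulo $p^nQ^i$ to an element of $Q^{i+1}$. That element is again fixed by $\tau$ modulo $p^nQ_A$. Apply this for $i=1,\dots,l-1$.
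\end{proof}

\subsection{Framed extensions}

\begin{dfn}
Let $\calF$ be $M$ or $M/p^n$. A \emph{framed extension} by $\calF$ is an extension of $F$-gauges $0\to\calF\to\calE\to\calO\to0$ together with a lift $\eta\in N^0(\calE)$ of $1\in\frakS$. Its invariants are
\[
w=(\can-\varphi)\eta\in L(\calF),\qquad z_g=(g-1)\eta\in N^0(\calF)_A\quad(g\in G_K).
\]
\end{dfn}

Every extension admits a framing, by (F2). Under Baer sum, framed extensions form a $\bZ_p$-module that is functorial in $\calF$, and $w$ and $z_g$ are linear. Adding $x\in N^0(\calF)$ to $\eta$ adds $(1-\varphi)x$ to $w$ and $(g-1)x$ to $z_g$. We have
\begin{equation}\label{cocycle}
(1-\varphi)z_g=(g-1)w,\qquad z_g\in u\mu L(\calF)_A.
\end{equation}
The second relation is Lemma \ref{crys} for $\calE$, since $L(\calF)$ is a direct summand of the $\frakS$-module $L(\calE)$.

\begin{lem}\label{split}
A framed extension with $w=0$ and $z_g=0$ for all $g$ is split.
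\end{lem}

\begin{proof}
By (F2), $\eta$ is a $G_K$-invariant section of $\calE$ over $\calO_C^\syn$ lifting $1$. Let $R=\calO_C\widehat\otimes_{\calO_K}\calO_C$. The two pullbacks of $\eta$ to $R^\syn$ differ by some $x\in H^0(R^\syn,\calF)$, and by descent it suffices to show that $x=0$. As $\bM(\Prism_R)$ is $p$-adically separated, we may assume $\calF=M/p^n$.

In the notation of (F3), $\varphi$ embeds $\bM(\Prism_R)/\Fil^0$ in $\bM(\Prism_R)[1/E]/\bM(\Prism_R)$, which has no $p$-torsion. So the maps
\[
\Fil^0/p^n\to\bM(\Prism_R)/p^n\to\bM(\Prism_R)[1/E]/p^n
\]
are injective. Thus $x$ is determined by the associated function $G_K\to T/p^n$. Its value at $g$ is the image of $(g-1)\eta=0$.
\end{proof}

By Lemma \ref{exact}, we can choose a $\bZ_p$-submodule $Y\subseteq u^\kappa L$ that $\Psi$ maps isomorphically onto the free $\bZ_p$-module $Q^1$.

\begin{prop}\label{rigid}
If a framed extension by $M/p^n$ has $w$ in the image of $Y$, then $p^aw=0$ and $p^az_g=0$ for all $g$. If a framed extension by $M$ has $w\in Y$, then $w=0$ and $z_g=0$ for all $g$.
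\end{prop}

\begin{proof}
The second assertion follows from the first by letting $n$ grow. For the first, let $y\in Y$ lift $w$.

Suppose $l\ge2$, so that $a=a'+\sigma(l-1)$. We have $(g-1)y\in u^\kappa L_A$. By \eqref{cocycle} and Lemma \ref{divide}, $p^{a'}z_g$ lifts to some $z'_g\in u^\kappa N_A$. Then
\begin{equation}\label{lifted}
(1-\varphi)z'_g-p^{a'}(g-1)y\in u^\kappa L_A\cap p^nL_A=p^nu^\kappa L_A.
\end{equation}
Applying $\Psi$ with $g=\tau$ gives $(\tau-1)p^{a'}\Psi(y)\in p^nQ_A$. By Lemma \ref{invariants}, $p^a\Psi(y)\in p^nQ^1$. Hence $p^ay\in p^nY$ and $p^aw=0$. Multiplying \eqref{lifted} by $p^{a-a'}$ now gives $(1-\varphi)p^{a-a'}z'_g\in p^nu^\kappa L_A$ for every $g$. The injectivity modulo $p^n$ in Lemma \ref{exact} yields $p^az_g=0$.

Suppose $l=1$. Then $Y=0$, so $w=0$ and $z_g=\varphi(z_g)$. We have $\mu L_A\subseteq N_A$, and $\varphi(u^j\mu L_A)\subseteq u^{pj}\mu L_A$ because $\varphi(\mu)A=\varphi(E)\mu A$. By \eqref{cocycle}, $z_g$ is divisible in $L_A/p^n$ by every power of $u$, so $z_g=0$.
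\end{proof}

Let $X=L/(1-\varphi)N$. The invariant $w$ defines a homomorphism $H^1(M)\to X$.

\begin{prop}\label{count}
The map $H^1(M)\oplus Y\to X$ is injective with finite cokernel.
\end{prop}

\begin{proof}
If $(\xi,y)$ maps to zero, then $\xi$ has a framing with $w=-y$. Proposition \ref{rigid} and Lemma \ref{split} give $y=0$ and $\xi=0$.

The complex $[N\xrightarrow{1-\varphi}L]$ has the subcomplex $[u^\kappa N\to u^\kappa L]$, whose only cohomology is $Q$ in degree one, by Lemma \ref{exact}. The two terms of the quotient complex are finite free $\bZ_p$-modules of equal rank. So $X$ is finitely generated, and
\[
\rk X=\rk Q+\rk N^{\varphi=1}.
\]
For $x\in N^{\varphi=1}$, the split extension framed by $(x,1)$ has $w=0$. Proposition \ref{rigid} gives $(g-1)x=0$ for all $g$. Hence $\Phi$ embeds $N^{\varphi=1}$ in $T^{G_K}$. By Theorem \ref{thm1}, (F4) and \eqref{rankQ},
\[
\rk H^1(M)+\rk Y=\rk H^1_f(K,T)+\rk Q^1=\rk T^{G_K}+\rk Q\ge\rk X.\qedhere
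\]
\end{proof}

\subsection{The local comparison}

\begin{thm}\label{torsion}
The torsion subgroup of $H^2(M)$ is killed by $p^a$.
\end{thm}

\begin{proof}
Let $\delta_n:H^1(M/p^n)\to H^2(M)$ be the connecting map, whose image is $H^2(M)[p^n]$. Take $\xi\in H^1(M/p^n)$, frame it, and lift its invariant $w$ to $\tilde w\in L$. By Proposition \ref{count}, for some $j\ge0$ we can write
\[
p^j\tilde w=w_0+y,
\]
where $y\in Y$ and $w_0$ is the invariant of a framed extension $\xi_0$ by $M$. Push $\xi$ out along $p^j:M/p^n\to M/p^{n+j}$ and subtract the reduction of $\xi_0$. The result is a framed extension $\xi'$ by $M/p^{n+j}$ whose invariant $w$ is the image of $y$, and $\delta_{n+j}(\xi')=\delta_n(\xi)$. By Proposition \ref{rigid} and Lemma \ref{split}, $p^a\xi'$ is split. Hence $p^a\delta_n(\xi)=0$.
\end{proof}

The last step is a variant of Min's Bockstein argument.

\begin{proof}[Proof of Theorem \ref{thm2}]
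The subgroup $H^1(M)/p^n$ of $H^1(M/p^n)$ is $\Ker(\delta_n)$. If $\xi\in H^1(M/p^{n+a})$ has reduction $\bar\xi\in H^1(M/p^n)$, then $\delta_n(\bar\xi)=p^a\delta_{n+a}(\xi)=0$ by Theorem \ref{torsion}. Conversely, $H^1(M)\to H^1(M/p^n)$ factors through $H^1(M/p^{n+a})$. Therefore
\[
H^1(M)/p^n=\Ima\bigl(H^1(M/p^{n+a})\to H^1(M/p^n)\bigr),
\]
and likewise for $M'$. The right side is a functor of $M/p^{n+a}$. So the isomorphism $H^1(M/p^n)\cong H^1(M'/p^n)$ induced by $\gamma$ restricts to the required $f_\gamma$. If $n\ge a$, an isomorphism modulo $p^{2n}$ reduces to one modulo $p^{n+a}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The proof of Theorem \ref{thm1} uses only that the weights lie in $[-l,h]$, so the exponent $s$ serves for both $T$ and $T'$. For $x\in H^1_f(K,T)$, the class $p^sx$ is the \'etale realization of some $\xi\in H^1(M)$. By the proof of Theorem \ref{thm2}, $\gamma$ carries the reduction of $\xi$ modulo $p^n$ to the reduction of some $\xi'\in H^1(M')$. Taking \'etale realizations shows that $p^s\gamma_*(x\bmod p^n)$ lies in $H^1_f(K,T'/p^n)$. The other inclusion follows by symmetry.
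\end{proof}

\end{document}
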